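# Non-universality and emergent isotropy in anisotropic Ising models with four spin interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We consider two planar Ising models with arbitrary horizontal and vertical couplings, joined by a weak interaction bilinear in the energy densities. Only translation invariance is assumed. We construct a critical point at which the energy correlations of both layers are asymptotically isotropic for one common metric. The correlations and the specific heat obey power laws with coupling dependent indices. When the two anisotropies differ, the Beta function does not vanish, and the first order value of the indices is multiplied by an explicit factor generated at lengths of order $e^{c/\lambda^2}$.*

**Key words.** *Coupled Ising models, non-universality, Renormalization Group, Majorana fermions, critical indices.*

## 1. Introduction and main results

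**1.1** *Motivations.* Two Ising models coupled through their energy densities have critical indices that depend on the coupling $\lambda$. Mastropietro [M1] proved this for small $\lambda$, at distance at least $e^{-1/(a_3\lambda^2)}$ from the critical temperature, and reached the critical temperature in [M2]. Layers at different temperatures were treated in [GM], and scaling relations were proved in [BFM]. Recent non-perturbative results [DKLM], [O] cover the six-vertex model and the critical Ashkin–Teller model with identical layers.

In all these works the two layers have the same geometry. The Hamiltonian of [M1] has four independent nearest neighbor couplings, but its theorem takes them equal. The model called anisotropic in [GM] has $J^{(1)}\ne J^{(2)}$, with each layer invariant under lattice rotations.

This restriction matters. A critical layer with unequal horizontal and vertical couplings is isotropic at large distances for a metric of its own. Two such layers give two Majorana fermions with different velocities, which do not combine into a relativistic Dirac field. The vanishing of the Beta function, on which [M2], [GM] and [BFM] rely, then fails.

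We remove the restriction. That interactions can equalize velocities is a known mechanism in perturbative field theory, see [CN], [SRM]. We are not aware of an earlier proof of it for a model of this kind, or of formula (1.3) below.

**1.2** *Spin systems with quartic interactions.* Let $\sigma^1,\sigma^2$ be Ising configurations on $\mathbb Z^2/M\mathbb Z^2$, with $M$ even. For a bond $b=(x,j)$ put $\sigma_b^a=\sigma^a_x\sigma^a_{x+\hat e_j}$. The weight is $e^{-H}$, where

$$-H=\sum_{a=1,2}(1+t_a)\sum_x\varepsilon^a_x+\lambda\sum_{a\le a'}\sum_{b,b'}v^{aa'}(b,b')\,\sigma^a_b\sigma^{a'}_{b'},\qquad \varepsilon_x^a=\sum_{j=1,2}J_j^a\sigma^a_{(x,j)} .\tag{1.1}$$

The function $v$ is real, translation invariant and of finite range. We write $\sinh 2J_1^a=s_a$ and $\sinh 2J_2^a=1/s_a$, with arbitrary $s_1,s_2>0$, so both layers are critical at $t=\lambda=0$. This class contains the Hamiltonian of [M1]. Let $p(t)$ be the pressure.

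The *isotropic Ashkin–Teller model* is the case $s_1=s_2=1$, $t_1=t_2$, $v^{12}(b,b')=\delta_{bb'}$, $v^{aa}=0$.

**1.3** *Main results.* For a bond $b$ of direction $j$ put $A^a_b=A^a_j=2/\sqrt{\sinh 2J^a_j}$. Define

$$\kappa=\sum_{b=(0,1),(0,2)}\ \sum_{b'}v^{12}(b,b')A^1_bA^2_{b'},\qquad Y_{12}=\frac{(s_1+s_2)^2}{4s_1s_2},$$

$$F(Y)=\exp\Big(\frac{\log^2Y}{4}-\frac{Y\log Y}{2(Y-1)}+\frac12\Big),\qquad F(1)=1.\tag{1.2}$$

For $\mathbf f\in\mathbb R^2$ put $\varepsilon^{\mathbf f}=f_1\varepsilon^1+f_2\varepsilon^2$.

**Theorem 1.** *Fix $s_1,s_2$ and $v$ with $\kappa\neq0$. For every small enough $\lambda\ne0$ there are a point $t^c=O(\lambda)$, an index $X<1$, a Euclidean norm $|\cdot|_\lambda$ and a line $\mathfrak l\subset\mathbb R^2$ through the origin with the following properties.*

*(i) With $s=\sqrt{s_1s_2}$, one has $|x|_\lambda^2=(x_1^2/s+sx_2^2)(1+O(\lambda))$ and*

$$X=1-\frac{|\kappa\lambda|}{2\pi}F(Y_{12})+O(\lambda^2\log|\lambda|^{-1}).\tag{1.3}$$

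*The line $\mathfrak l$ contains no $\mathbf f\neq0$ with $\kappa\lambda f_1f_2\ge0$.*

*(ii) If $\mathbf e\notin\mathfrak l$, then $p(t^c+\tau\mathbf e)$ is analytic for small $\tau\ne0$. As $\tau\to0$,*

$$\partial_\tau^2p(t^c+\tau\mathbf e)\asymp|\tau|^{-(2-2X)/(2-X)}.$$

*(iii) Let $\langle\,\cdot\,;\cdot\,\rangle_c$ be the truncated correlation at $t^c+\tau\mathbf e$, in the limit $M\to\infty$ followed by $\tau\to0$. For energy densities this limit exists and does not depend on $\mathbf e\notin\mathfrak l$. For each $\mathbf f\ne0$ there is $c_{\mathbf f}>0$ such that, as $|x|\to\infty$,*

$$\langle\varepsilon^{\mathbf f}_0;\varepsilon^{\mathbf f}_x\rangle_c\sim\begin{cases}c_{\mathbf f}\,|x|_\lambda^{-2X},&\mathbf f\notin\mathfrak l,\\ c_{\mathbf f}\,|x|_\lambda^{-2/X},&\mathbf f\in\mathfrak l.\end{cases}$$

**1.4** *Remarks.* The vectors $(1,0)$ and $(0,1)$ are never in $\mathfrak l$. So both layers are isotropic for the same norm, although their norms differ at $\lambda=0$ when $s_1\ne s_2$. If $\kappa\lambda>0$, the temperature direction $(1,1)$ is not in $\mathfrak l$ either.

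First order perturbation theory gives (1.3) with $F=1$. The effective coupling does stay close to $\kappa\lambda$ while the logarithm of the length is much smaller than $\lambda^{-2}$. The factor $F$ builds up at the edge of the temperature range of [M1]. It is below $1$ for a small mismatch and tends to infinity with $Y_{12}$.

Spin correlations, and the direction $\mathbf e\in\mathfrak l$ in (ii), are not treated.

We use two published results on the isotropic Ashkin–Teller model at small $\lambda$.

**(A)** [GM, Main Theorem with $u=0$]. For $\lambda>0$ there is $t_c=O(\lambda)$ such that the pressure is analytic at $t\neq t_c$, in a fixed neighborhood of $0$. The specific heat satisfies $C_v\asymp1+(|t-t_c|^{-\alpha}-1)/\alpha$ uniformly in $\lambda$, where $\alpha=a\lambda+O(\lambda^2)$ and $a>0$.

**(B)** [M2], [BFM, §1 and Theorem 1.1]. The truncated correlations of $\varepsilon^1\pm\varepsilon^2$ decay faster than any power away from $t_c$. At $t_c$ they are asymptotic to $C_\pm|x|^{-2x_\pm}$. The indices are analytic in $\lambda$, and $x_+x_-=1$.

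**1.5** *Sketch of the proof.* In §2 and §3 we pass to Grassmann variables and integrate the heavy fields, as in [M1]. In §4 we write the Renormalization Group as one analytic map on a Banach space, in the spirit of [GMR], with the two metrics among the running couplings.

In §5 we compute the Beta function to two loops. The metrics attract each other and the quartic coupling drifts. The truncated flow has an explicit first integral, which controls the full flow.

We also need the Beta function to vanish to all orders when the metrics agree. In §6 we deduce this from (A); the idea of obtaining such a cancellation from a reference model goes back to [BGPS]. The theorem is proved at the end of §6.

Constants may depend on $s_1,s_2,v$ and on the fixed parameters of the scheme. Except in §6.4 and in the asymptotics (ii) and (iii), they do not depend on $\lambda$.

## 2. Fermionic representation

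**2.1** *Grassmann integrals.* Up to an explicit factor, the partition function of one layer is half the sum of four Grassmann integrals, one taken with a minus sign [MW], [S]. They correspond to periodic or antiperiodic conditions in each direction, and their exponent is

$$\mathsf S=\sum_b\vartheta_bE_b+\sum_x(\bar HH+\bar VV+\bar V\bar H+V\bar H+H\bar V+VH)_x .$$

Here $\vartheta_b=\tanh J_b$, $E_{(x,1)}=\bar H_xH_{x+\hat e_1}$ and $E_{(x,2)}=\bar V_xV_{x+\hat e_2}$. Differentiation in $J_b$ shows that a product of distinct bond variables is represented by the substitution

$$\sigma_b\to\vartheta_b+(1-\vartheta_b^2)E_b.\tag{2.1}$$

**Lemma 1.** *Add to $-H$, taken at $t=\lambda=0$, a small finite range polynomial $\sum_Bw_B\prod_{b\in B}\sigma_b$ in the bond variables of the two layers. The partition function is then a signed sum of sixteen integrals $Z_{\mathfrak b}$ of $e^{\mathsf S^1+\mathsf S^2+\mathcal V}$. The potential $\mathcal V$ is even in each layer and analytic in $w$. Its kernels are summable with exponential weights in the degree and the diameter. Its first order is given by (2.1).*

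*Proof.* We follow [GGM]. Write each Boltzmann factor as $1+(e^{w_B\prod\sigma_b}-1)$, expand, and group the sets $B$ into components connected through common bonds. Using $\sigma_b^2=1$, each component gives a multilinear polynomial whose norm is exponentially small in its size. Distinct components share no bond, so (2.1) can be applied to each separately.

Even Grassmann elements commute. We therefore have a hard core polymer gas with small activities in a commutative Banach algebra, and the cluster expansion [KP] exponentiates it. ∎

The terms in $t$ and $\lambda$, and all sources, are included in $w$.

**2.2** *Boundary conditions.* Reversing the sign of $\sigma_b^a$ along a non-contractible dual loop changes $H$ by $O(M)$ and permutes the $Z_{\mathfrak b}$. The sixteen twisted partition functions are related to the $Z_{\mathfrak b}$ by a fixed orthogonal matrix, the tensor square of $\frac12\mathbf 1\mathbf 1^T-I$. Hence, apart from the explicit factor,

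$$p=\lim M^{-2}\log\max_{\mathfrak b}|Z_{\mathfrak b}|.$$

At the temperatures we consider we shall prove:

**(P)** The quantities $M^{-2}\log|Z_{\mathfrak b}|$ have a common limit. This persists if a small multiple of the translates of any bond monomial is added to $H$. In the antiperiodic sector, $M^{-2}\log Z_{\mathfrak b}$ is analytic and bounded in that multiple, uniformly in $M$.

By convexity and Vitali's theorem, (P) implies that the correlations of bond variables converge, and that they can be computed in the antiperiodic sector.

## 3. Integration of heavy fermions

**3.1** *Truncated expectations.* A *potential* is a series $W=\sum_{n\ge2}\int W_n\,\psi(x_1)\cdots\psi(x_n)$ with antisymmetric kernels, even in each layer. Component labels are summed over, and constant terms are recorded separately. Put

$$\|W\|_\Theta=\sum_n\Theta^n\sup_{x_1}\int|W_n|\,(1+\operatorname{diam}\{x_i\})^4\,dx_2\cdots dx_n .$$

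An *observable at $y$* is a series of the same form. In its norm all the $x_i$ are integrated, and $y$ is included in the diameter.

The next bound is the standard consequence of the tree formula for truncated expectations and Gram's inequality; see [Le], [GMR], and [FKT] for fields without a conserved charge. The weight is submultiplicative along trees.

**Lemma 2.** *Let $\Gamma$ be a translation invariant covariance with $\int|\hat\Gamma|\le\gamma$. Let $\Upsilon$ bound the integral and the supremum of $(1+|x|)^4|\Gamma(x)|$. There is $\Theta$, depending only on $\gamma$, such that*

$$\|\mathcal E^T_\Gamma(W_1;\dots;W_n)\|_1\le n!\,\Upsilon^{n-1}\prod_i\|W_i\|_\Theta .\tag{3.1}$$

*The constant term obeys the same bound. The estimate also holds on lattices and tori, without weights, and when one or two of the $W_i$ are observables. For two observables at distance $|y|$, dropping the weight on the left gains a factor $(1+|y|)^{-4}$.*

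Thus $\mathcal E_\Gamma W=\log\int P_\Gamma(d\varphi)e^{W(\psi+\varphi)}$ is analytic for $\|W\|_\Theta<1/\Upsilon$.

**3.2** *The light fields.* Write the exponent of one layer as $-\frac12\Phi\mathbb A\Phi$. For general couplings [MW], $\det\mathbb A(k)$ is a nonzero multiple of

$$\cosh2J_1\cosh2J_2-\sinh2J_1\cos k_1-\sinh2J_2\cos k_2,\tag{3.2}$$

and $\operatorname{Pf}\mathbb A(0)=\pm(1-\vartheta_1-\vartheta_2-\vartheta_1\vartheta_2)$.

At criticality (3.2) vanishes only at $k=0$, where the real antisymmetric $4\times4$ matrix $\mathbb A(0)$ has rank two. Split $\mathbb A$ into blocks along this kernel and its orthogonal complement. Near $k=0$ define

$$\mathbb A^{\rm eff}=\mathbb A_{11}-\mathbb A_{12}\mathbb A_{22}^{-1}\mathbb A_{21},\qquad T=\begin{pmatrix}1\\-\mathbb A_{22}^{-1}\mathbb A_{21}\end{pmatrix}.$$

Then $\mathbb A(k)^{-1}-T(k)\mathbb A^{\rm eff}(k)^{-1}T(-k)^T$ is smooth.

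The linear part of $\mathbb A^{\rm eff}$ is $i$ times a real symmetric matrix, with determinant proportional to $s_ak_1^2+k_2^2/s_a$. A plane of real symmetric $2\times2$ matrices with definite determinant is congruent to the plane of traceless ones. So in a suitable real basis, with $\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$, the linear part is

$$D_\mu=\operatorname{diag}(2\partial_{\bar z_\mu},2\partial_{z_\mu}),\qquad z_\mu=\frac{(x_1+ix_2)+\mu(x_1-ix_2)}{\sqrt{1-|\mu|^2}},\qquad|\mu|<1.$$

For layer $a$ one has $|z_\mu|^2=x_1^2/s_a+s_ax_2^2$. The inverse of $D_\mu$ has diagonal entries $1/(2\pi z_\mu)$ and $1/(2\pi\bar z_\mu)$.

Put

$$\mathsf e^a=i\psi^a_+\psi^a_-,\qquad\mathcal M^a=\int\mathsf e^a,\qquad Q=\int\mathsf e^1\mathsf e^2.$$

Adding $m\mathcal M^a$ to the exponent adds $m^2$ to $s_ak_1^2+k_2^2/s_a$ in the determinant. Comparison with (3.2) and with the Pfaffian gives, to first order,

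$$m=\pm\frac{\sinh2J_1\sinh2J_2-1}{\sqrt{s_a+1/s_a}}.$$

Replacing $\psi_-^a$ by $-\psi^a_-$ if necessary, we take the plus sign. Differentiating in $J_j$, we find that on constant light fields

$$(1-\vartheta_b^2)E_b=A_b^a\,\mathsf e^a.\tag{3.3}$$

**3.3** *The initial integral.* Let $\chi$ be smooth and radial, with $0\le\chi\le1$. We take it equal to $1$ for $|k|\le1/2$ and positive exactly for $|k|<1$. Let $\upsilon$ be a radial Schwartz function such that $\hat\upsilon=1$ for $|k|\le1$ and $\hat\upsilon=0$ for $|k|\ge2$.

We use $z_\nu/L_0$ as the new position variable. Here $L_0$ is large, and $\nu$, with $|\nu|<1$, is a parameter to be tuned. The lattice becomes a fine lattice $\mathbb L$.

Split the field as $\Phi=T\psi+\varphi$, where $\psi$ has covariance $\chi(\mathbb A^{\rm eff})^{-1}$. The covariance of $\varphi$ is then smooth in $k$, and Lemma 2 allows us to integrate $\varphi$. The field $\psi$ extends to the continuum and satisfies $\psi=\upsilon*\psi$. After rescaling we obtain

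$$\int P_{\mathcal C}(d\psi)e^{W},\qquad\hat{\mathcal C}=\chi\,(D_\mu+r)^{-1},\qquad\mu=(\mu_1,\mu_2).\tag{3.4}$$

The matrix $r(k)$ is diagonal in the layers and is $O(k^2)$. We measure it in the $C^7$ norm on the unit disc, so that $\|r\|=O(1/L_0)$.

The potential $W$ is $\mathbb L$-periodic, analytic in $(t,\lambda)$, and zero at $t=\lambda=0$. Its first order in $t$ is quadratic. Its first order in $\lambda$ has degree at most four.

From now on every field in a potential is smoothed by $\upsilon$, including those in $\mathsf e^a$. For large $L_0$, the quadratic and quartic kernels are then invariant under all translations. Indeed, their total momentum is smaller than every nonzero vector of the dual lattice.

## 4. Renormalization Group for light fermions

**4.1** *The localization operator.* Let $\mathcal L$ keep the Taylor polynomial of order one of $\hat W_2$ and the value $\hat W_4(0)$, and discard the rest. By antisymmetry and evenness in each layer,

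$$\mathcal LW=m_1\mathcal M^1+m_2\mathcal M^2+gQ-\tfrac12\textstyle\int\psi\,\mathsf z\,\psi,$$

with $\mathsf z(k)$ linear in $k$ and diagonal in the layers.

For an integer $L\ge2$ put $(\mathcal SW)(\psi)=W\big(L^{-1/2}(\upsilon*\psi)(\cdot/L)\big)$. This preserves $\mathbb L$-periodicity. It multiplies the norm of a kernel of degree $n$ by at most $C_0^nL^{2-n/2}$, with $C_0$ independent of $L$. For large $L$,

$$\|(1-\mathcal L)\mathcal SW\|_{2\Theta}\le C_0'L^{-1}\|W\|_1,\tag{4.1}$$

with $C_0'$ independent of $L$.

For $n\ge6$ this is immediate. For $n=2,4$, only the translation average of $W_n$ survives the smoothing. In that average, expand each $\upsilon(y_i-x_i/L)$ about $x_i=x_1$. If the points have diameter $d\le L$, the remainder is $O((d/L)^2)$ for $n=2$ and $O(d/L)$ for $n=4$. If $d>L$, each term is $O((d/L)^4)$. The weight $(1+d)^4$ absorbs both bounds, which gives (4.1).

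**4.2** *One step.* A *state* $u=(\mu,g,m,r,R)$ describes the integral (3.4) with potential

$$V=m_1\mathcal M^1+m_2\mathcal M^2+gQ+R,\qquad\mathcal LR=0.$$

We keep $\mu$ in a fixed compact set, and $\|r\|\le r_0$ with $r_0$ small. Define $u'=\mathcal Tu$ in three steps.

1. Integrate the part $\hat\Gamma=(\chi(k)-\chi(Lk))(D_\mu+r)^{-1}$ of the covariance and rescale. This gives $W=\mathcal S\mathcal E_\Gamma V$.
2. Move the term $\mathsf z$ of $\mathcal LW$ into the Gaussian integration.
3. Change variables $\psi^a\to G_a\psi^a$, with $G_a$ real and close to $1$, so that $G^T(D_\mu+\mathsf z)G=D_{\mu'}$.

Step 3 determines $G$ and $\mu'$ uniquely and analytically. To see this, take the infinitesimal change $\delta\psi_+=\alpha_1\psi_++\alpha_2\psi_-$. The parameter $\alpha_2$ generates all off-diagonal terms of $\mathsf z$. The parameter $\alpha_1$ and the variation of $\mu$ generate all diagonal terms.

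The new covariance has the form (3.4), with

$$r'(k)=G^T\big[Lr(k/L)-(1-\chi(k))\mathsf z(k)\big]G.$$

Write $V_{\ge n}$ for the part of degree at least $n$, and $\|\cdot\|$ for $\|\cdot\|_\Theta$.

**Lemma 3.** *For large $L$ and small $\|V\|$, the map $\mathcal T$ is real analytic with bounded derivatives, and*

$$|m'-Lm|+|\mu'-\mu|\le C(\|V_{\ge4}\|+\|V\|^2),\qquad|g'-g|\le C(\|V_{\ge6}\|+\|V\|^2),\tag{4.2}$$

$$\|R'_{\ge n}\|\le\tfrac14\|R_{\ge n}\|+C\|V\|^2\quad(n=2,4,6),\qquad\|r'\|\le\tfrac14\|r\|+C\|V\|.\tag{4.3}$$

*The derivatives $\partial R'/\partial R$ and $\partial r'/\partial r$ have norm at most $1/4$. The derivatives of $(m'-Lm,\mu',g',R')$ in $m$ and $r$, and $\partial r'/\partial m$, are $O(\|V\|)$.*

*Proof.* Since $|\hat\Gamma|\le C/|k|$, the constants $\gamma$ and $\Theta$ do not depend on $L$. We fix them first, and then $L$. Analyticity follows from Lemma 2. The margin between $2\Theta$ and $\Theta$ absorbs $G$.

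The linear part of step 1 is Gaussian convolution followed by $\mathcal S$. It does not raise the degree. It sends $\mathcal M^a$ to $L\mathcal M^a$, and $Q$ to $Q$ plus a mass term. Its nonlocal part is $O(1/L)$ by (4.1). Since $\mathcal L\mathcal SR=0$, local terms arise from $R$ only through contractions, which lower the degree.

The remaining terms are $O(\|V\|^2)$. Finally $\|Lr(\cdot/L)\|\le C_0\|r\|/L$, because $r=O(k^2)$. ∎

Steps 2 and 3 applied to (3.4) give the initial state $u_0(t,\nu,\lambda)$. By (3.3),

$$m_{0,a}=L_0t_a\sum_jJ^a_jA^a_j+O(|\lambda|+|t|^2),\qquad g_0=\kappa\lambda+O((|t|+|\lambda|)^2).\tag{4.4}$$

In the original coordinates, $\nu$ enters only through $\chi$ and $\upsilon$. The couplings after any finite number of steps are therefore smooth in $\nu$.

**4.3** *Symmetries.* The states with fully translation invariant kernels form a closed invariant set. On it, $\mathcal T$ does not depend on the lattice model, and it commutes with:

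- the exchange of the layers;
- rotations by an angle $\varphi$, under which $\mu\to e^{2i\varphi}\mu$;
- the flips $P_a:\psi^a_-\to-\psi^a_-$, under which $g\to-g$ and $m_a\to-m_a$.

The isotropic Ashkin–Teller model is invariant under the exchange of the layers. It is also invariant under the lattice rotation by $\pi/2$ combined with $(\bar H,\bar V,H,V)\to(\bar V,H,V,-\bar H)$. With $\nu=0$, it therefore has $\mu=0$ and $m_1=m_2$ at every step.

## 5. The flow of the running coupling constants

**5.1** *The Beta function.* Put $y=(r,R)$. By Lemma 3, $y\mapsto y'$ contracts by a factor $1/2$ in the norm

$$\|R\|+\varsigma\|r\|,\qquad C\|V\|\le\varsigma\le1/C.\tag{5.1}$$

Freeze $\mu$ and $g$, and put $m=0$. The contraction has a unique fixed point $y_*(\mu,g)=O(g^2)$, which is analytic and translation invariant. It is invariant under $P_1P_2$, so it generates no mass. We define $\beta$ by

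$$\mathcal T(\mu,g,0,y_*)=(\mu+\beta_\mu,\ g+\beta_g,\ 0,\ y_*).$$

By $P_1$, $\beta_\mu$ is even in $g$ and $\beta_g$ is odd.

We change coordinates on the pair $(\mu_1,\mu_2)$. Let $\eta$ be its midpoint in the hyperbolic disc. The map $\mu\mapsto(\mu-\eta)/(1-\bar\eta\mu)$ sends the pair to $\pm d$. Put $\zeta=2d/(1-|d|^2)$. Then $(\eta,\zeta)$ are real analytic coordinates.

After multiplication by phases, $z=z_{\mu_2}$ and $w=z_{\mu_1}$ satisfy

$$w=\sqrt Y\,z+S\bar z,\qquad S=|\zeta|,\qquad Y=1+S^2.$$

At $t=\lambda=0$ we have $Y=Y_{12}$. Moreover $\eta=0$ for the value $\nu^0$ with $|z_{\nu^0}|^2=x_1^2/s+sx_2^2$.

**5.2 Lemma 4.** *With $b_0=\log L/4\pi^2$,*

$$\beta_\eta=O(g^4),\qquad\beta_\zeta=-b_0g^2\zeta+O(g^4),\qquad\beta_g=b_0g^3B(Y)+O(g^5),\tag{5.2}$$

$$B(Y)=\frac{Y^2-Y+1}{Y(Y-1)}\log Y-1 .$$

*Proof.* Iterate $\mathcal T$ $n$ times from $(\mu,g,0,0)$. Up to terms $O(g^4)$, $y$ approaches $y_*$ geometrically. So at order $g^2$ for $\mu$, and at order $g^3$ for $g$, the total change is $n\beta+O(1)$.

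At these orders the total change can also be computed with the fixed covariance $(\chi(k)-\chi(L^nk))D_\mu^{-1}$, normalizing once at the end. The two procedures differ by quadratic terms of order $g^2$. These reach the quartic kernel at order $g^3$ only through one-particle reducible graphs, which vanish at zero momentum. It therefore suffices to find the coefficient of $\ell=n\log L$.

Label the four fields by their linear forms $z_i\in\{z,\bar z,w,\bar w\}$, and let $|x|=|z(x)|$. The propagators $\mathsf g_i$ are odd, so tadpoles vanish. They are bounded, and they decay rapidly beyond $L^n$. For $1\le|x|\le L^n$,

$$\mathsf g_i=\frac1{2\pi z_i}\Big(1+O\big(|x|^{-2}+|x|^2L^{-2n}\big)\Big).$$

*Second order.* The quadratic term is $\frac{g^2}2\sum_i\iint\psi_i(x)\psi_i(x')\prod_{j\ne i}\mathsf g_j(x-x')$. It adds to the operator $2\partial_{\bar w}$ the term

$$g^2\int\mathsf g_{\bar w}\mathsf g_z\mathsf g_{\bar z}\,(z\partial_z+\bar z\partial_{\bar z})\,dx .$$

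The angular averages of $z/\bar w$ and $\bar z/\bar w$ are $0$ and $Y^{-1/2}$. With $\iota=g^2\ell/8\pi^2$, the operator $\partial_{\bar w}=\sqrt Y\partial_{\bar z}-S\partial_z$ thus becomes

$$(\sqrt Y+\iota/\sqrt Y)\partial_{\bar z}-S\partial_z=(1+\iota)\partial_{\bar w'}+O(\iota^2),$$

where $w'$ has $S'=(1-\iota)S$.

So $\mu_1$ moves toward $\mu_2$ along the geodesic joining them. By symmetry, $\mu_2$ moves by the same amount toward $\mu_1$. This proves the first two formulas. The normalization of the fields multiplies $g$ by $1-2\iota$.

*Third order.* The coefficient of $g^3Q$ is the connected part of

$$\frac1{3!}\int\prod_i\big[\mathsf g_i(x_1-x_2)+\mathsf g_i(x_2-x_3)+\mathsf g_i(x_3-x_1)\big]\,dx_2\,dx_3 .$$

Terms with three lines on one edge vanish, because $\int\mathsf g_i=0$. With $\{k,l\}$ the complement of $\{i,j\}$, what remains is

$$\sum_{\{i,j\}}\Big[\int\mathsf g_i\mathsf g_j\,(\mathsf g_k*\mathsf g_l)+\frac12\int\mathsf g_i\mathsf g_j\int\mathsf g_k\mathsf g_l\Big]=\sum_{\{i,j\}}\int\mathsf g_i\mathsf g_j\,\Psi_{kl},$$

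where $\Psi_{kl}(x)=(\mathsf g_k*\mathsf g_l)(x)+\int_{|y|>|x|}\mathsf g_k\mathsf g_l$.

The function $\Psi_{kl}$ is bounded. For $1\le|x|\le L^n$ it equals $\phi_{kl}/4\pi^2+O(|x|^{-1/2}+|x|^{1/2}L^{-n/2})$, where

$$\phi_{kl}(x)=\int\Big[\frac1{z_k(x-y)}+\frac{\mathbf 1_{|y|>|x|}}{z_k(y)}\Big]\frac{dy}{z_l(y)} .$$

This integral converges absolutely and is homogeneous of degree zero. The coefficient of $\ell$ is therefore $(2\pi)^{-4}\sum\oint\phi_{kl}/(z_iz_j)$, with the integral taken over the angle on $|z|=1$.

Put $q=S/\sqrt Y$. Expanding the denominators in geometric series and integrating over the angle of $y$ gives, on $|z|=1$,

$$\phi_{z\bar z}=0,\qquad\phi_{z\bar w}=\frac\pi{\sqrt Y}\log(1+qz^2),\qquad\phi_{zw}=\frac\pi S\log(1+q\bar z^2).$$

The function $\phi_{w\bar w}$ would vanish if the region were $|w(y)|>|w(x)|$. It therefore equals $\oint|w(y)|^{-2}\log|w(x)/w(y)|$. Since $|w|^{-2}$ is a Poisson kernel, this gives

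$$\phi_{w\bar w}=\pi\log|w|^2+\pi\log Y.$$

By Cauchy's formula and $1-q^2=1/Y$, the angular integrals are:

| $\{i,j\}$ | $\oint\phi_{kl}/(z_iz_j)$ |
|---|---|
| $\{w,\bar w\}$ | $0$ |
| $\{z,\bar z\}$ | $4\pi^2\log Y$ |
| $\{w,\bar z\}$ and $\{\bar w,z\}$ | $-2\pi^2\log Y/Y$ each |
| $\{w,z\}$ and $\{\bar w,\bar z\}$ | $2\pi^2\log Y/(Y-1)$ each |

Their sum is $4\pi^2(B(Y)+1)$. Including the factor $1-2\iota$ gives the last formula. ∎

Note that $B(1)=0$. Differentiating (1.2) gives

$$(\log F)'(Y)=\frac{B(Y)}{2(Y-1)}.\tag{5.3}$$

So $gF(Y)$ is a first integral of the truncated flow.

**5.3 Lemma 5.** *$\beta(0,g)=0$ for all small $g$. Consequently the remainders in (5.2) carry an extra factor $|\mu|$.*

For $\beta_\mu$ this is rotation invariance. The proof for $\beta_g$ is in §6.3. It uses the construction of §5.4, but not Proposition 6 itself.

**5.4** *The critical trajectory.* Put $\theta=3/4$ and $\epsilon_h=\lambda^2+|\lambda|\theta^h$. We call a trajectory *regular* if

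$$|g_h|\le C|\lambda|,\qquad\|V_h-g_hQ\|+|\lambda|\,\|r_h\|+|g_{h+1}-g_h|+|\mu_{h+1}-\mu_h|\le C\epsilon_h .$$

**Proposition 6.** *There are $\omega>0$, $t^c=O(\lambda)$ and $\nu=\nu^0+O(\lambda)$ such that the trajectory of $u_0(t^c,\nu,\lambda)$ is regular. It converges to the fixed point $u_*=(0,g_*,0,y_*(0,g_*))$, with error $O(e^{-\omega\lambda^2h})$, and*

$$g_*=\kappa\lambda F(Y_{12})+O(\lambda^2\log|\lambda|^{-1}).\tag{5.4}$$

*Proof.* Put $S_{12}=\sqrt{Y_{12}-1}$. Let $K_0$ be twice the ratio of the maximum and the minimum of $F$ on $[1,1+(S_{12}+1)^2]$. Define

$$\omega=\frac{b_0\kappa^2}{2K_0^2},\qquad\rho_h=e^{-\omega\lambda^2h},\qquad\delta_h=|\lambda|\theta^h+\lambda^4\rho_h.$$

Let $\mathcal K$ be the set of sequences $(n_h,n'_h)\in\mathbb R^2\times\mathbb C$ with

$$|n_h|+|n'_h|\le\min(K_1|\lambda|,K_2\delta_h).$$

We shall choose $K_1$, then $K_2$, and then take $\lambda$ small. Given an element of $\mathcal K$, prescribe

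$$m_h=-\sum_{j\ge h}L^{h-j-1}n_j,\qquad\eta_h=-\sum_{j\ge h}n_j'.$$

Then $|m_h|\le\min(K_1|\lambda|,K_2\delta_h)$ and $|\eta_h|\le CK_2|\lambda|\rho_h$.

By (4.4) and the inverse function theorem, $(m_0,\eta_0)$ determines $(t,\nu)$ continuously, with $|t|\le C(|m_0|+|\lambda|)$. Starting from this $u_0$, let $u_{h+1}$ be $\mathcal Tu_h$ with its coordinates $m$ and $\eta$ replaced by the prescribed ones. Let $\hat n_h=m'-Lm_h$ and $\hat n'_h=\eta'-\eta_h$ be the increments that $\mathcal T$ actually produces.

We prove by induction that

$$K_0^{-1}\le g_h/\kappa\lambda\le K_0,\qquad|\zeta_h|\le(S_{12}+1)\rho_h,\tag{5.5}$$

and that $(\hat n,\hat n')\in\mathcal K$.

*Rough bounds.* While (5.5) holds, (4.3) and §3.3 give

$$\|R_h\|\le C\epsilon_h,\qquad\|(V_h)_{\ge4}\|\le C_1|\lambda|,\qquad\|(V_h)_{\ge6}\|\le C\lambda^2.$$

Here $C_1$ is independent of $K_1$ and $K_2$ when $\lambda$ is small. By (4.2), $|\hat n_h|+|\hat n_h'|\le K_1|\lambda|$ for a suitable $K_1$, which we now fix. Also $|g_{h+1}-g_h|\le C\lambda^2$.

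*Fine bounds.* Let $d_h$ be the distance of $y_h$ from $y_*(\mu_h,g_h)$ in the norm (5.1), with $\varsigma$ a large multiple of $|\lambda|$. Then $d_0\le C|\lambda|$. By Lemma 3,

$$(\hat n_h,\hat n'_h,\Delta\zeta_h,\Delta g_h)=(0,\beta_\eta,\beta_\zeta,\beta_g)+O(d_h+|\lambda||m_h|),\tag{5.6}$$

where $\Delta$ denotes the forward difference. Since $\partial_gy_*=O(\lambda)$ and $\partial_\mu y_*=O(\lambda^2)$,

$$d_{h+1}\le\tfrac12d_h+C|\lambda|(|m_h|+|\Delta g_h|)+C\lambda^2(|\Delta\zeta_h|+|n'_h|).$$

Lemmas 4 and 5 give $|\beta_g|\le C|\lambda|^3\rho_h$, $|\beta_\zeta|\le C\lambda^2\rho_h$ and $|\beta_\eta|\le C\lambda^4\rho_h$. Hence

$$d_{h+1}\le\tfrac23d_h+C\lambda^4\rho_h+CK_2|\lambda|\delta_h .$$

So $d_h\le C\delta_h$, with $C$ independent of $K_2$ for small $\lambda$. By (5.6), $|\hat n_h|+|\hat n'_h|\le K_2\delta_h$ for a suitable $K_2$, which we fix.

*The marginal couplings.* Equation (5.6) now reads

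$$\zeta_{h+1}=(1-b_0g_h^2)\zeta_h+O(\delta_h),\qquad g_{h+1}=g_h+b_0g_h^3B(Y_h)+O(\delta_h).$$

Since $b_0g_h^2\ge2\omega\lambda^2$, the first equation gives $|\zeta_h|\le(S_{12}+O(\lambda))\rho_h$.

By (5.3), the increment of $\log(|g_h|F(Y_h))$ is $O(\delta_h/|\lambda|)$. By the rough bounds it is also $O(\lambda)$. Summing the smaller of the two bounds gives

$$g_hF(Y_h)=\kappa\lambda F(Y_{12})\big(1+O(|\lambda|\log|\lambda|^{-1})\big).$$

This closes the induction.

The set $\mathcal K$ is convex and compact in the product topology, and $(n,n')\mapsto(\hat n,\hat n')$ is continuous. The Schauder–Tychonoff theorem gives a fixed point, which is a true trajectory. The bounds above give its regularity and its convergence. Since $Y_h\to1$, they also give (5.4). ∎

For the isotropic Ashkin–Teller model we run this construction with $\mu=0$ and $m_1=m_2$.

## 6. Correlation functions

**6.1** *Flow of observables.* Fix a regular trajectory. Add a perturbation $U$ to $V_h$ and repeat step $h$, keeping $\Gamma$, $\mathsf z$ and $G$ at their unperturbed values. This produces a perturbation $\mathcal F_h(U)$ of $V_{h+1}$ and a constant $\mathcal P_h(U)$ per unit volume. Both are analytic on a ball independent of $h$ and $\lambda$. Let $\mathcal D_h$ be the derivative of $\mathcal F_h$ at $0$.

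Consider a source at the origin, coupled to $O=\varepsilon^{\mathbf f}$ with $|\mathbf f|=1$. We allow an additional local term of size $O(\lambda)$. To first order the source produces observables $O_h$, with $O_{h+1}=\mathcal D_hO_h$. Write

$$L^hO_h=\xi_h^1\mathsf e^1(0)+\xi_h^2\mathsf e^2(0)+O_h^\perp,$$

where the quadratic kernel of $O^\perp_h$ has integral zero. By (3.3), $\xi^a_0=f_aL_0^{-1}\sum_jJ^a_jA^a_j+O(\lambda)$.

**Lemma 7.** *One has $\|O_h^\perp\|\le C(|\lambda|+\theta^h)|\xi_h|$ and*

$$\xi_{h+1}=\xi_h+\frac{\log L}{2\pi}\,g_h\,(\xi_h^2,\xi_h^1)+O(\epsilon_h|\xi_h|).\tag{6.1}$$

*Proof.* On observables, $\mathcal S$ gives a factor $L^{-n/2}$ in degree $n$. Subtracting the local part gains $L^{-1}$, as in (4.1). So at $V=0$ the operator $L\mathcal D_h$ has these properties:

- it fixes $\mathsf e^a(0)$ and does not raise the degree;
- it preserves the local part of a quadratic observable;
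- it contracts the nonlocal part by $1/4$.

The true operator differs from this one by $O(\lambda)$. By induction, the part of $L^hO_h$ of degree at least four is $O(\lambda|\xi_h|)$, and $|\Delta\xi_h|\le C|\lambda||\xi_h|$. The bound on $O_h^\perp$ follows in the same induction.

Now express $\Delta\xi_h$ by iterating the recursion for the part of degree at least four. The term created at step $j\le h$ is damped by $4^{j-h}$. Up to $O(\lambda^2)$, it is of first order in $V_j$. In it, replace $V_j,\mu_j,r_j,L^jO_j$ by $g_hQ,\mu_h,0,\xi_h\cdot\mathsf e(0)$. The cost is $C(h-j+1)\epsilon_j|\xi_h|$, and these errors sum to $O(\epsilon_h|\xi_h|)$.

What remains is first order perturbation theory in the continuum. For $h\ge1$ its increment is $g_h(\xi^2_h,\xi^1_h)$ times

$$I_{h+1}-I_h=\frac{\log L}{2\pi},\qquad I_h=\int\frac{d^2k}{(2\pi)^2}\,\frac{(\chi(k)-\chi(L^hk))^2}{|\det D_{\mu_a}(k)|}.\tag{6.2}$$

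The increment does not depend on $\mu_a$, because the quadratic form $|\det D_{\mu_a}|$ has determinant one. ∎

**6.2** *The specific heat.* Let $\xi_h$ correspond to $\varepsilon^{\mathbf e}$, and let $\xi'_h$ correspond to a second observable $O$ as above. Put $\mathsf X_h=L^h|\xi_h|$ and $\mathsf X'_h=L^h|\xi'_h|$.

**Lemma 8.** *There are $\mathfrak m>0$ and $N_0$, independent of $\lambda$, with the following property. Let $N$ be the first index with $|\tau|\mathsf X_N\ge\mathfrak m$. Suppose that $N\ge N_0$, that the trajectory starting at $t$ is regular up to step $N$, and that $|\xi_N^1|,|\xi_N^2|\ge|\xi_N|/2$.*

*Then (P) holds at $t+\tau\mathbf e$, and the pressure is analytic there. If also $N\ge1/|\lambda|$, and $\tau'\sum_xO_x$ is added to $-H$, then uniformly in $\lambda$*

$$\partial_{\tau'}^2p\big|_{\tau'=0}\asymp\sum_{h<N}|\xi'_h|^2.\tag{6.3}$$

*Proof.* Treat the terms in $\tau$ and $\tau'$ as a perturbation $U_0$, and put $U_{h+1}=\mathcal F_h(U_h)$.

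The part of $U_h$ linear in $\tau$ is a sum of translates of the observable, over a lattice of density $L_0^2L^{2h}$. By Lemma 7 it equals $\tau L_0^2L^h\xi_h\cdot\mathcal M$, up to an error of norm $C(|\lambda|+\theta^h)|\tau|\mathsf X_h$. The same holds for $\tau'$.

By the triangular structure in Lemma 3, a product of $n$ consecutive maps $\mathcal D_j$ has norm at most $CL^{1.1n}$ on potentials. On the other hand $\mathsf X_h$ and $\mathsf X_h'$ grow by $L(1+O(\lambda))$ at each step. By induction, for complex $\tau,\tau'$,

$$U_h=(\text{linear part})+O\big((|\tau|\mathsf X_h+|\tau'|\mathsf X'_h)^2\big),\tag{6.4}$$

as long as $|\tau|\mathsf X_h+|\tau'|\mathsf X'_h$ is below a fixed constant.

*The last step.* At step $N$, move the mass term $\tau L_0^2L^N\xi_N\cdot\mathcal M$ into the Gaussian integration. Both masses have size of order $\mathfrak m$. The new covariance satisfies

$$|\partial^j\hat{\mathcal C}|\le C(|k|+\mathfrak m)^{-1-j},\qquad j\le3.$$

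So $\int|\hat{\mathcal C}|\le\gamma$, if $\gamma$ was chosen large enough. A dyadic decomposition gives $\int|\mathcal C|\le C/\mathfrak m$.

The remaining potential has norm at most $C(|\lambda|+\theta^N\mathfrak m+\mathfrak m^2)$. This is a small multiple of $\mathfrak m$ if we choose $\mathfrak m$ small, $N_0$ large, and then $\lambda$ small. Lemma 2 without weights now integrates all remaining scales at once. The result is analytic when $\tau$ varies by $c|\tau|$ and $|\tau'|\le c/\mathsf X'_N$.

*The thermodynamic limit.* On the torus use the same $\mathsf z_h$ and $G_h$. In a periodic sector, leave the mode $k=0$ as a plain Berezin integral. Neither $\Gamma$ nor $\mathsf z$ acts on it, and the last step makes it massive.

The logarithms of the Gaussian normalizations are Riemann sums of functions with at most a logarithmic singularity. Everything else is a finite composition of series that converge uniformly in $M$. Each term has a limit independent of the sector. For fixed $N$, all this is stable under a small complex change of the initial potential. This proves (P).

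*The second derivative.* The pressure is the sum of three parts:

- a regular term;
- $L_0^{-2}\sum_{h<N}L^{-2h}\mathcal P_h(U_h)$;
- the contribution of the last step, whose second derivative is $O(|\xi'_N|^2)$ by Cauchy's estimate.

Again by Cauchy's estimate, $\partial^2_{\tau'}\mathcal P_h$ differs from its value at $\tau=0$ by $O(|\tau|\mathsf X_h\mathsf X_h'^2)$. These errors contribute $O(|\xi'_N|^2)$ in total.

At $\tau=0$, the term of $\partial_{\tau'}^2U_h$ created at step $j$ is $O(L^{-0.7(h-j)}\mathsf X_h'^2)$. As in Lemma 7, we may therefore replace the trajectory by the free continuum one. The relative error is $O(|\lambda|+\theta^h)$. The free value is given by (6.2), so

$$\partial^2_{\tau'}p=L_0^2\frac{\log L}{2\pi}(1+O(\lambda))\sum_{h<N}|\xi'_h|^2+O(1+|\xi'_N|^2).$$

Since $|\xi'_{h+1}|/|\xi'_h|=1+O(\lambda)$ and $N\ge1/|\lambda|$, the sum is at least $c|\lambda|^{-1}(1+|\xi_N'|^2)$. This proves (6.3). ∎

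**6.3** *Proof of Lemma 5.* Suppose that $\beta_g(0,g)=bg^k+O(g^{k+1})$ with $b\ne0$. By Lemma 4, $k\ge3$.

Take the isotropic Ashkin–Teller model with $\lambda>0$. Here $\kappa=8$ and $\mu_h=0$. Fix a small $T_0>0$ and put $N_1=\lfloor T_0\lambda^{1-k}\rfloor$.

Repeat the construction of §5.4 for $h\le N_1$, with these changes:

- there are no variables $\eta,\zeta$, and $n_h=0$ for $h\ge N_1$;
- $\delta_h=\lambda\theta^h+\lambda^{k+1}$;
- the induction hypothesis is $4\lambda\le g_h\le16\lambda$.

Now $|\beta_g|\le C\lambda^k$, so the same inequalities give $d_h\le C\delta_h$ and

$$\Delta g_h=bg_h^k+O(\min(\lambda^2,\delta_h)).$$

For small $T_0$ the induction closes. We obtain $t=O(\lambda)$ and a trajectory that is regular up to $N_1$. As $\lambda\to0$, uniformly in $h\le N_1$,

$$g_h=8\lambda\big(\mathsf y(h\lambda^{k-1})+o(1)\big),\qquad\mathsf y'=8^{k-1}b\,\mathsf y^k,\quad\mathsf y(0)=1.$$

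Take $\mathbf e$ on the diagonal. By symmetry $\xi_h^1=\xi_h^2$. Lemma 8 shows that the pressure is analytic at $t+\tau\mathbf e$ whenever $\mathfrak m/\mathsf X_{N_1}\le|\tau|\le c$. So the singular point $t_c$ of (A) lies within $\mathfrak m/\mathsf X_{N_1}$ of $t$.

Fix $0<T<T_0$, and put $N=\lfloor T\lambda^{1-k}\rfloor$ and $\tau=\mathfrak m/\mathsf X_N$. The distance of $t+\tau\mathbf e$ from $t_c$ is comparable to $\tau$. Hence (A) gives

$$\log C_v=a\lambda N\log L+O(\lambda^2N+\log\lambda^{-1}).$$

Equations (6.1) and (6.3), with $O$ proportional to the energy per site, give instead

$$\log C_v=\frac{\log L}\pi\sum_{h<N}g_h+O(\lambda^2N+\log\lambda^{-1}).$$

Divide by $\lambda N$, which is at least $c/\lambda$, and let $\lambda\to0$. We find

$$\frac8{\pi T}\int_0^T\mathsf y=a\qquad\text{for all }0<T<T_0.$$

So $\mathsf y$ is constant, which contradicts $b\neq0$. Since $\beta_g(0,\cdot)$ is analytic, it vanishes identically. ∎

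**6.4** *Proof of Theorem 1.* Take the trajectory of Proposition 6, and put $|x|_\lambda=|z_\nu(x)|$.

*The indices.* On observables, $\mathcal D_h$ converges geometrically in norm to the operator $\mathcal D_*$ associated with $u_*$. At $g_*=0$, the operator $L\mathcal D_*$ has a double eigenvalue $1$, and the rest of its spectrum lies in the disc of radius $1/4$.

The exchange of the layers separates the two eigenvectors. So for small $g_*$, $\mathcal D_*$ has eigenvalues $L^{-x_\pm}$ that are analytic in $g_*$. Their eigenvectors $O^*_\pm$ are rotation invariant and have local parts $\mathsf e^1\pm\mathsf e^2$. By (6.1),

$$x_\pm(g_*)=1\mp g_*/2\pi+O(g_*^2).$$

Put $X=\min(x_+,x_-)$. Then (5.4) gives (1.3).

*Asymptotics of the observables.* Suppose that $\|O_h\|\le C\Lambda^h$. Then $O_{h+1}-\mathcal D_*O_h=O(\Lambda^h\rho_h)$. By Duhamel's formula, $O_h$ is a combination of eigensolutions plus a remainder whose growth rate is smaller by a fixed factor. If no eigensolution appears, repeat the argument with the smaller rate.

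By (6.1), $|\xi_h|\ge c(1-C|\lambda|)^h$, so the process stops. For each $\mathbf f\ne0$ there is therefore a sign for which

$$L^{hx_\pm}O_h\to\tilde c_{\mathbf f}\,O^*_\pm,\qquad\tilde c_{\mathbf f}\ne0.\tag{6.5}$$

Let $\mathfrak l$ be the kernel of the linear functional on $\mathbf f$ given by the coefficient of the dominant eigenvector in $\lim L^{hX}O_h$. Put $\mathsf s=\operatorname{sign}(\kappa\lambda)$ and

$$\mathsf w_h=\frac{\xi^1_h-\mathsf s\xi_h^2}{\xi_h^1+\mathsf s\xi_h^2}.$$

If $\kappa\lambda f_1f_2\ge0$, then $|\mathsf w_0|\le1+O(\lambda)$. While $|\mathsf w_h|\le2$, (6.1) gives

$$|\mathsf w_{h+1}|\le(1-c|\lambda|)|\mathsf w_h|+C\epsilon_h.$$

So $\mathsf w_h$ stays bounded, and $\mathbf f\notin\mathfrak l$. Thus $\mathfrak l$ is a line with the stated property, and (i) is proved.

*The specific heat.* If $\mathbf e\notin\mathfrak l$, then $\xi_h$ aligns with a diagonal and $|\xi_h|\asymp L^{(1-X)h}$. Lemma 8 applies for all small $\tau$. It gives $|\tau|\asymp L^{-(2-X)N}$ and $\partial^2_\tau p\asymp L^{2(1-X)N}$, which is (ii).

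*The correlations.* The truncated correlation is the mixed derivative with respect to sources at $0$ and at $x$. Step $h$ creates a term bilinear in $O_h$ and its translate. This term is then transported by the linear maps, which contract the unweighted norm. Let $\Omega_h(x)$ be the sum of all the constants that it generates.

At $t^c+\tau\mathbf e$, (6.4) bounds $\Omega_h$ by $CL^{-1.8h}$, uniformly in $\tau$. The last step obeys the same bound with $h=N$. So the limit $\tau\to0$ exists term by term and does not depend on $\mathbf e$.

In the limit, with $\mathsf x=z_\nu(x)/L_0$, Lemma 2 gives

$$\langle\varepsilon^{\mathbf f}_0;\varepsilon^{\mathbf f}_x\rangle_c=O(|x|^{-4})+\sum_{h\ge0}\Omega_h(x),\qquad|\Omega_h(x)|\le\frac{C\|O_h\|^2}{(1+L^{-h}|\mathsf x|)^4}.$$

Let $\Omega^*_\pm(y)$ be the same quantity at the fixed point, for two copies of $O_\pm^*$ at separation $y$. By (6.5) and $u_h\to u_*$,

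$$\langle\varepsilon^{\mathbf f}_0;\varepsilon^{\mathbf f}_x\rangle_c=\tilde c_{\mathbf f}^{\,2}\,\mathcal G_\pm(\mathsf x)+o(|x|^{-2x_\pm}),\qquad\mathcal G_\pm(\mathsf x)=\sum_{h\in\mathbb Z}L^{-2hx_\pm}\Omega^*_\pm(L^{-h}\mathsf x).\tag{6.6}$$

The function $\mathcal G_\pm$ is continuous and radial, and $\mathcal G_\pm(L\mathsf x)=L^{-2x_\pm}\mathcal G_\pm(\mathsf x)$. At $g_*=0$ it equals $1/(2\pi^2|\mathsf x|^2)$, by Wick's rule. By continuity in $g_*$ on $1\le|\mathsf x|\le L$, it is positive.

*Comparison with the Ashkin–Teller model.* The objects $x_\pm$ and $\mathcal G_\pm$ depend on the model only through $g_*$. Apply (6.6) to the isotropic Ashkin–Teller model with coupling $\lambda'$. There Lemma 8 applies along the diagonal, by symmetry.

The decay in (6.6) is a power law. So our critical point is the one in (B), and the indices agree. The indices of (B) are continuous in $\lambda'$, and $g\mapsto x_+(g)$ is invertible near $0$. Hence $g_*(\lambda')$ is continuous. Since $g_*(\lambda')=8\lambda'(1+o(1))$, it takes every small nonzero value.

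It follows from (B) that, for every small $g_*\ne0$, $x_+x_-=1$ and $\mathcal G_\pm$ is a pure power. Inserting this in (6.6) proves (iii). ∎
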